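\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[Simplicity of intermediate $C^*$-algebras]{A direct proof of simplicity of intermediate $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amrutam and Kalantar on invariant subalgebras of reduced crossed products by $C^*$-simple groups $\Gamma$. In particular, for a minimal compact $\Gamma$-space $X$, every $C^*$-algebra between $C^*_r(\Gamma)$ and $\Gamma\ltimes_r C(X)$ is simple. The proof starts from the definition of $C^*$-simplicity and consists of one lemma on extreme points, applied twice. It needs no Furstenberg boundary, no Powers averaging, no $C^*$-simple measure and no norm estimate.
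\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question about a reduced crossed product is whether its simplicity can be read off from the action. When the acting group $\Gamma$ is $C^*$-simple, that is, when $C^*_r(\Gamma)$ is simple, it can: for unital $\cA$, the algebra $\Gamma\ltimes_r\cA$ is simple as soon as $\cA$ has no non-trivial invariant ideals. This is due to de la Harpe and Skandalis \cite{DS} for Powers groups, and to Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} in general.

Amrutam and Kalantar \cite{AK} found a condition on the action under which the conclusion passes to subalgebras, including those with no crossed product structure. The purpose of this paper is to give a simpler proof of their results.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{AK}}]\label{main-general}
Let $\Gamma$ be a discrete $C^*$-simple group and $\cA$ a $\Gamma$-$C^*$-algebra. Assume there is $\mu\in\pr(\Gamma)$ for which every $\mu$-stationary state on $\cA$ is faithful. Then all unital $\Gamma$-invariant $C^*$-subalgebras of $\Gamma\ltimes_r\cA$ are $\Gamma$-simple.
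\end{theorem}

The action on $\Gamma\ltimes_r\cA$ is implemented by unitaries of $C^*_r(\Gamma)$. So a subalgebra containing $C^*_r(\Gamma)$ is invariant, as are its ideals, and we get:

\begin{cor}
For $\Gamma$ and $\cA$ as in Theorem \ref{main-general}, every $C^*$-algebra $\cB$ with $C^*_r(\Gamma)\subseteq\cB\subseteq\Gamma\ltimes_r\cA$ is simple.
\end{cor}

For commutative coefficients, minimality is enough.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{AK}}]\label{main-commutative}
Let a discrete $C^*$-simple group $\Gamma$ act minimally on a compact Hausdorff space $X$. Then all unital $\Gamma$-invariant $C^*$-subalgebras of $\Gamma\ltimes_r C(X)$ are $\Gamma$-simple. Those containing $C^*_r(\Gamma)$ are therefore simple.
\end{theorem}

In \cite{AK} the group is countable, and $\mu$ is required to be a $C^*$-simple measure, meaning that the canonical trace is the only $\mu$-stationary state on $C^*_r(\Gamma)$. Our proof uses neither assumption. This extra generality is already known: R{\o}rdam \cite[Theorem 5.12]{Ror} treats intermediate algebras with $\mu$ arbitrary, and Bray and S\'eguin \cite{BS} show that, for $C^*$-simple $\Gamma$, the absence of non-trivial closed invariant left ideals passes from $\cA$ to $\Gamma\ltimes_r\cA$. A different extension is given in \cite{AU}. The contribution here is the proof.

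The argument of \cite{AK} lifts norm convergence of convolution averages from $C^*_r(\Gamma)$ to $\Gamma\ltimes_r\cA$ by an operator inequality, and then classifies the stationary states on the crossed product. To apply it one needs a $C^*$-simple measure, and for Theorem \ref{main-commutative} a generating one. These come at the end of a chain of three theorems: freeness of the action on the Furstenberg boundary \cite{KK,BKKO}, the Powers averaging property \cite{Haa,Ken}, and the construction of Hartman and Kalantar \cite{HK}. To our knowledge, the later proofs also depend on the boundary theorem, either directly or through Powers averaging.

We use none of these results. Instead we take a minimal invariant compact convex set of states on the algebra $\bB(\ell^2(\Gamma,H))$ in which the crossed product is defined. Since this algebra contains $\ell^\infty(\Gamma)$, each of its states has amenable stabilizer. Simplicity of $C^*_r(\Gamma)$ can then be applied directly to the permutation representation on the orbit of one state.

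The individual devices come from boundary theory. Minimal convex sets and the midpoint trick in Lemma \ref{lem:extreme} go back to Furstenberg and Glasner (\cite[Proposition 4.2]{Fur}, \cite[Chapter III]{Gla}). The first step in the proof of Theorem \ref{thm:states} is a familiar multiplicative domain computation (see \cite{AS,Haa,Ken}). The second is modelled on \cite[Propositions 2.7 and 3.4]{BKKO}, the closest earlier argument, where the quasi-regular representation of an amenable stabilizer is used to prove topological freeness of the Furstenberg boundary. What we add is that both steps can be run on the same set of states, where they meet in an exact operator identity, \eqref{eq:identity} below. This removes the need for the universal boundary, its injectivity and freeness, and the averaging estimates.

\medskip

We close this section with our conventions. Groups are discrete, and $\pr(\Gamma)$ is the set of positive norm one elements of $\ell^1(\Gamma)$. The canonical trace $\tau_0$ on $C^*_r(\Gamma)$ is the state with $\tau_0(\lambda_s)=0$ for $s\neq e$. A \emph{$\Gamma$-$C^*$-algebra} is a unital $C^*$-algebra $\cM$ with an action of $\Gamma$ by $*$-automorphisms. It is \emph{$\Gamma$-simple} if $0$ and $\cM$ are its only closed invariant two-sided ideals. The state space $S(\cM)$ carries the weak* topology and the action $(s\ph)(x)=\ph(s^{-1}x)$. A state $\ph$ is \emph{$\mu$-stationary} if it equals $\mu*\ph=\sum_s\mu(s)\,s\ph$. If $\Gamma$ acts on a compact space $K$, it acts on $C(K)$ by $(sf)(\psi)=f(s^{-1}\psi)$.

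Apart from basic $C^*$-algebra theory and the Hahn--Banach, Krein--Milman and Markov--Kakutani theorems, we use two textbook facts.
\begin{enumerate}
\item[(F1)] A Radon probability measure on a compact convex subset $K$ of a locally convex space has a barycenter in $K$. If the barycenter is an extreme point $\ph$ of $K$, the measure is the point mass at $\ph$ \cite[Propositions 1.1 and 1.4]{Phe}.
\item[(F2)] If $\Lambda\leq\Gamma$ is amenable, the permutation representation of $\Gamma$ on $\ell^2(\Gamma/\Lambda)$ extends to a $*$-representation of $C^*_r(\Gamma)$ \cite[Theorems G.3.2, F.3.5 and F.4.4]{BHV}.
\end{enumerate}

\section{Extreme points of irreducible sets of states}

This section contains the lemma on which the proof rests. It holds for every group $\Gamma$.

Let $\cM$ be a $\Gamma$-$C^*$-algebra. A \emph{convex $\Gamma$-set} in $S(\cM)$ is a non-empty, closed, convex, $\Gamma$-invariant subset. It is \emph{irreducible} if it contains no smaller convex $\Gamma$-set. By compactness and Zorn's lemma, every convex $\Gamma$-set contains an irreducible one. A continuous affine equivariant map from a convex $\Gamma$-set into an irreducible one is onto, because its image is a convex $\Gamma$-set.

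Given a convex $\Gamma$-set $K\subseteq S(\cM)$ and $x\in\cM$, we write $\hat x\in C(K)$ for the function $\hat x(\psi)=\psi(x)$. The map $x\mapsto\hat x$ is equivariant.

\begin{lemma}\label{lem:extreme}
Let $\cM$ and $\cN$ be $\Gamma$-$C^*$-algebras, $K\subseteq S(\cM)$ an irreducible convex $\Gamma$-set, $\ph$ an extreme point of $K$, and $\rho:C(K)\to\cN$ a unital equivariant $*$-homomorphism. Then every convex $\Gamma$-set $L\subseteq S(\cN)$ contains a state $\om$ such that
\begin{equation}\label{eq:mult}
\om(\rho(f)y)=f(\ph)\,\om(y)=\om(y\rho(f))\qquad (f\in C(K),\ y\in\cN).
\end{equation}
If $\cN=\cM$ and $L=K$, one can take $\om=\ph$.
\end{lemma}

\begin{proof}
For $\om\in L$, the state $\om\circ\rho$ is a probability measure on $K$. Let $T\om\in K$ be its barycenter, so that $(T\om)(x)=\om(\rho(\hat x))$ for $x\in\cM$. This formula shows that $T:L\to K$ is continuous, affine and equivariant. Hence $T$ is onto, and we choose $\om\in L$ with $T\om=\ph$.

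If $L=K$, the map $\frac12(\mathrm{id}+T):K\to K$ is onto for the same reason. Writing $\ph=\frac12(\om+T\om)$ with $\om\in K$, we get $\om=T\om=\ph$, since $\ph$ is extreme.

In both cases $\om\circ\rho$ is the point mass at $\ph$, by (F1). So the element $z=\rho(f)-f(\ph)1$ satisfies $\om(zz^*)=\om(z^*z)=0$. The Cauchy--Schwarz inequality gives $\om(zy)=\om(yz)=0$, which is \eqref{eq:mult}.
\end{proof}

\section{States on the reduced crossed product}

In this section we show that, for $C^*$-simple $\Gamma$, the states in an irreducible set factor through the canonical conditional expectation.

We first fix notation. Let $\cA\subseteq\bB(H)$ be a $\Gamma$-$C^*$-algebra, faithfully and unitally represented. From now on $\cM=\bB(\ell^2(\Gamma,H))$. Elements $s\in\Gamma$, $a\in\cA$ and $F\in\ell^\infty(\Gamma)$ act on $\xi\in\ell^2(\Gamma,H)$ by
\[
(\lambda_s\xi)(t)=\xi(s^{-1}t),\qquad (a\xi)(t)=(t^{-1}a)\,\xi(t),\qquad (F\xi)(t)=F(t)\xi(t).
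\]
Let $\Gamma$ act on $\cM$ by conjugation with the unitaries $\lambda_s$. Then $\cA$ and $\ell^\infty(\Gamma)$ are equivariantly embedded in $\cM$, and they commute with each other. The reduced crossed product $\Gamma\ltimes_r\cA\subseteq\cM$ is the closed linear span of the operators $a\lambda_s$. The canonical conditional expectation $\bE:\Gamma\ltimes_r\cA\to\cA$ fixes $\cA$ and annihilates $a\lambda_s$ for $s\neq e$. It is equivariant and faithful \cite[Section 4.1]{BO}.

\begin{theorem}\label{thm:states}
Let $\Gamma$ be $C^*$-simple, and let $K\subseteq S(\cM)$ be an irreducible convex $\Gamma$-set. Then $\ph(x)=\ph(\bE(x))$ for all $\ph\in K$ and $x\in\Gamma\ltimes_r\cA$.
\end{theorem}

\begin{proof}
By linearity, continuity and the Krein--Milman theorem, it suffices to show that $\ph(y)=0$ when $\ph$ is an extreme point of $K$ and $y=a\lambda_g$ with $a\in\cA$, $g\neq e$. Let $O=\Gamma\ph$ be the orbit of $\ph$. All its points are extreme in $K$.

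\smallskip
\noindent\emph{Step 1: $g$ fixes every $\psi\in O$ with $\psi(y)\neq0$.}
Define a unital equivariant $*$-homomorphism $\rho:C(K)\to\ell^\infty(\Gamma)\subseteq\cM$ by $\rho(f)(t)=f(t\ph)$. Since $a$ commutes with $\ell^\infty(\Gamma)$, we have $y\rho(f)=\rho(gf)y$. The last assertion of Lemma \ref{lem:extreme}, applied to the extreme point $\psi$, gives
\[
f(\psi)\,\psi(y)=\psi(y\rho(f))=\psi(\rho(gf)y)=f(g^{-1}\psi)\,\psi(y)
\]
for all $f\in C(K)$. Hence $g\psi=\psi$ if $\psi(y)\neq0$.

\smallskip
\noindent\emph{Step 2: $\ph(y)=0$.}
Represent $\Gamma$ and $C(K)$ on $\ell^2(O)$, with its standard basis $(\delta_\psi)_{\psi\in O}$, by
\[
u_s\delta_\psi=\delta_{s\psi},\qquad \theta(f)\delta_\psi=f(\psi)\delta_\psi .
\]
Let $\Gamma$ act on $\cN=\bB(\ell^2(O))$ by conjugation with the $u_s$. Then $\theta$ is equivariant, and Step 1 says exactly that
\begin{equation}\label{eq:identity}
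u_g\,\theta(\hat y)=\theta(\hat y).
\end{equation}

The stabilizer $\Lambda$ of $\ph$ is amenable. Indeed, $\ph$ restricts to a $\Lambda$-invariant mean on $\ell^\infty(\Gamma)$, and a choice of right coset representatives embeds $\ell^\infty(\Lambda)$ unitally and $\Lambda$-equivariantly in $\ell^\infty(\Gamma)$. As $O\cong\Gamma/\Lambda$, fact (F2) shows that $\lambda_s\mapsto u_s$ defines a unital $*$-homomorphism $C^*_r(\Gamma)\to\cN$. It is injective because $C^*_r(\Gamma)$ is simple. So $\tau_0$ extends to a state on $\cN$, and
\[
L=\{\om\in S(\cN):\om(u_s)=0\text{ for all }s\neq e\}
\]
is non-empty. It is also closed, convex and invariant. Let $\om\in L$ be the state given by Lemma \ref{lem:extreme} for $\ph$ and $\theta$. By \eqref{eq:mult} and \eqref{eq:identity},
\[
\ph(y)=\om(\theta(\hat y))=\om(u_g\,\theta(\hat y))=\ph(y)\,\om(u_g)=0.\qedhere
\]
\end{proof}

\begin{remark}
Although we do not need it, the Powers averaging theorem of \cite{Haa,Ken}, in the crossed product form of \cite{BK}, follows from Theorem \ref{thm:states}. Let $x\in\Gamma\ltimes_r\cA$ be self-adjoint with $\bE(x)=0$, and let $\ep>0$. Some $x'\in\operatorname{conv}(\Gamma x)$ satisfies $x'\leq\ep1$. Otherwise Hahn--Banach separation gives $\psi\in S(\cM)$ with $\psi(sx)\geq\ep$ for all $s$, and such states form a convex $\Gamma$-set in which no state vanishes at $x$, contrary to the theorem. Repeating this with $-x'$ yields an element of $\operatorname{conv}(\Gamma x')\subseteq\operatorname{conv}(\Gamma x)$ of norm at most $\ep$.
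\end{remark}

\section{Proofs of the main theorems}

Theorems \ref{main-general} and \ref{main-commutative} both come from the next observation. As in \cite{AK}, the starting point is to extend a state that annihilates the ideal.

\begin{lemma}\label{lem:ideal}
Let $\Gamma$ be $C^*$-simple, $\cB\subseteq\Gamma\ltimes_r\cA$ a unital invariant $C^*$-subalgebra, and $I\subsetneq\cB$ a closed invariant ideal. Then
\[
Q=\{\nu\in S(\cA):\nu(\bE(x))=0\text{ for all }x\in I\}
\]
is a convex $\Gamma$-set.
\end{lemma}

\begin{proof}
The set $Q$ is closed, convex and invariant, so we must show it is non-empty. Pull back a state on $\cB/I$ to $\cB$ and extend it to $\cM$. This shows that the states on $\cM$ vanishing on $I$ form a convex $\Gamma$-set. Take $\ph$ in an irreducible subset of it. Then $\ph|_\cA\in Q$ by Theorem \ref{thm:states}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-general}]
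Let $\cB$, $I$ and $Q$ be as in Lemma \ref{lem:ideal}. The affine map $\nu\mapsto\mu*\nu$ preserves $Q$. It is weak* continuous, being the adjoint of $a\mapsto\sum_s\mu(s)\,s^{-1}a$. By the Markov--Kakutani theorem it has a fixed point $\nu\in Q$, which is faithful by hypothesis. Thus $\nu\circ\bE$ is a faithful state vanishing on $I$, and $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-commutative}]
Let $\cB$, $I$ and $Q$ be as in Lemma \ref{lem:ideal} with $\cA=C(X)$, and pick a measure $\nu\in Q$. For $x\in I$, the non-negative continuous function $\bE(x^*x)$ has integral zero against every translate of $\nu$. It therefore vanishes on $\bigcup_{s\in\Gamma}s\operatorname{supp}(\nu)$, which is dense by minimality. Hence $\bE(x^*x)=0$, and so $x=0$.
\end{proof}

\end{document}
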